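\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Arbitrarily long positive factorizations]
{Arbitrarily long positive factorizations \\ from braid and chain relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Baykur and Van Horn-Morris that, on a surface of genus $g\geq 11$ with two boundary components, the boundary multitwist is a product of arbitrarily many positive Dehn twists along non-separating curves. The proof uses one identity for a product of eight twists, and this product can be read off from the chain relation as soon as $g\geq 5$. One more line of braid calculation recovers the optimal range $g\geq 3$ of Dalyan, Korkmaz and Pamuk.
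\end{abstract}

\maketitle

\section{Introduction}

Lefschetz pencils on symplectic $4$-manifolds and Stein fillings of contact $3$-manifolds can be described by products of positive Dehn twists, and each twist adds one to the Euler characteristic. Whether the fiber of a pencil bounds the topology of its total space is thus a question about the mapping class group $\Gamma_g^n$ of a genus $g$ surface with $n\geq 1$ boundary components: are the positive factorizations of the boundary multitwist bounded in length? The question goes back to Smith, Auroux and Wajnryb; see \cite{Auroux, Wajnryb}.

Baykur and Van Horn-Morris \cite[Theorem~1.1]{BV} proved that the lengths are unbounded in $\Gamma_g^2$ for $g\geq 11$, and sketched an extension to $g\geq 8$. Dalyan, Korkmaz and Pamuk \cite{DKP} found a much shorter argument, which works for $g\geq 3$. Baykur, Monden and Van Horn-Morris \cite{BMV} built on it to settle the question for every $g$ and $n$. The purpose of this note is to give a simpler proof for $n=2$.

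\begin{theorem}\label{mainthm}
Let $g\geq 3$. For every integer $m\geq 0$, the boundary multitwist $t_{\delta_1}t_{\delta_2}\in\Gamma_g^2$ is a product of
\[ (2g+1)(2g+2)-20+10m \]
positive Dehn twists along non-separating curves.
\end{theorem}

The closest earlier proof, and the simplest that we know, is that of \cite{DKP}. Like the proof in \cite{BV}, it exhibits one mapping class with long factorizations and then finds that class inside the boundary multitwist. We follow the same plan. We also take from Baykur, Korkmaz and Monden \cite{BKM} the source of the extra twists: if $d$ and $e$ bound a neighborhood of a chain $c_1,c_2,c_3$, then $t_dt_e$ exceeds two twists along curves of the chain by ten positive twists. The word $A$ below, which swaps two curves, appears in \cite{DKP}.

The earlier proofs exploit these extra twists by means of a single commutator. This calls for a mapping class that carries one \emph{pair} of curves to another. In \cite{BV} the commutator is realized by exchanging genus two subsurfaces, with the help of a framed braid calculus. In \cite{DKP} a twelve-letter word is shown to carry $(c_3,d)$ to $(e,c_3)$. The genus two chain relation is then rewritten until all but one of its letters appear, and the missing letter is supplied in higher genus.

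Our observation is that the two curves can be moved \emph{separately}. One four-letter word trades $t_{c_3}^m$ for $t_d^m$, another trades $t_{c_3}^m$ for $t_e^m$, and when the two words stand side by side, $t_d^m$ and $t_e^m$ meet in the middle. No pair of curves has to be followed under a diffeomorphism, and no commutator has to be formed. The two words are also short enough to be seen in the chain relation by inspection when $g\geq 5$. In the range of \cite{BV}, the second step of the plan therefore requires no rewriting by braid relations at all.

Section~\ref{sec:prelim} lists the standard facts that we use, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:appl} records the usual consequences for pencils and Stein fillings, and Section~\ref{sec:final} has some further comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping class groups} \

Let $\Sigma_g^n$ be the compact oriented surface of genus $g$ with $n$ boundary components, and let $\Gamma_g^n$ be its mapping class group relative to the boundary. We write $t_a$ for the positive Dehn twist along a simple closed curve $a$, and we compose from right to left. A \emph{chain} is a sequence of simple closed curves in which consecutive curves meet transversely once and all other pairs are disjoint. We use only the following relations; see \cite[Sections~3.3, 3.5 and~4.4]{FM}.

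\begin{itemize}
\item \emph{Conjugation:} $ft_af^{-1}=t_{f(a)}$ for every mapping class $f$.
\item \emph{Braid relations:} $t_at_b=t_bt_a$ if $a$ and $b$ are disjoint, and $t_at_bt_a=t_bt_at_b$ if they meet transversely once.
\item \emph{Chain relation:} a regular neighborhood of a chain $a_1,\dots,a_{2h+1}$ is a copy of $\Sigma_h^2$, and if $b,b'$ are its boundary curves, then
\[ (t_{a_1}t_{a_2}\cdots t_{a_{2h+1}})^{2h+2}=t_bt_{b'}. \]
\end{itemize}

\subsection{Erasing positive twists} \

By a \emph{positive factorization} we mean a product of positive Dehn twists along non-separating curves. Write $\Phi\succeq_k\Psi$ if $\Phi\Psi^{-1}$ has a positive factorization of length $k$. Then $\Phi\succeq_k\Psi\succeq_l\Theta$ implies $\Phi\succeq_{k+l}\Theta$. Our goal is a statement of the form $\Phi\succeq_k 1$, and such a statement is invariant under conjugation of $\Phi$. The next fact is well known, and is used in both \cite{BV} and \cite{DKP}.

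\begin{lemma}\label{erase}
Suppose that erasing $k$ positive twists along non-separating curves from a word for $\Phi$ leaves a word for $\Psi$. Then $\Phi\succeq_k\Psi$. The letters that remain may be arbitrary mapping classes.
\end{lemma}

\begin{proof}
We have $u\,t_a\,v=t_{u(a)}\,uv$, and $u(a)$ is non-separating if $a$ is. Apply this $k$ times.
\end{proof}

\section{Arbitrarily long positive factorizations}\label{sec:proof}

In Sections~\ref{sec:swap} and~\ref{sec:example} we construct a product of eight twists that has arbitrarily long positive factorizations. In Section~\ref{sec:complete} we read it off from the chain relation for $g\geq5$, which proves the theorem of \cite{BV}. Section~\ref{sec:low} is needed only for $g=3,4$.

\subsection{Swapping two curves}\label{sec:swap} \

View $\Sigma_g^2$, $g\geq2$, as a regular neighborhood of a chain $c_1,\dots,c_{2g+1}$, and put $t_i=t_{c_i}$. Let $d$ and $e$ be the boundary curves of a thin regular neighborhood $N$ of $c_1\cup c_2\cup c_3$. The chain relation gives
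\begin{equation}\label{chains}
t_{\delta_1}t_{\delta_2}=(t_1t_2\cdots t_{2g+1})^{2g+2}
\qquad\text{and}\qquad
t_dt_e=(t_1t_2t_3)^4 .
\end{equation}
The curves $c_1$ and $c_3$ cut $N$ into two pairs of pants, one containing $d$ and the other containing $e$. The arc $c_4\cap N$ misses $c_1$ and crosses $c_3$ once, so it joins $d$ to $e$. Hence \emph{$c_3$, $d$ and $e$ are pairwise disjoint, and each meets $c_4$ once}. All the curves we have named are non-separating, since each meets another one exactly once.

\begin{lemma}\label{swap}
The words $A=t_4t_3t_dt_4$ and $B=t_4t_3t_et_4$ satisfy $At_3=t_dA$ and $Bt_e=t_3B$.
\end{lemma}

\begin{proof}
If $a$ and $b$ are disjoint and each meets $c_4$ once, the braid relations give
\[ (t_4t_bt_at_4)\,t_a=t_4t_bt_4\,t_at_4=t_b\,(t_4t_bt_at_4). \]
Take $(a,b)=(c_3,d)$ and $(a,b)=(e,c_3)$.
\end{proof}

\subsection{A simple example}\label{sec:example} \

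\begin{proposition}\label{example}
For every $m\geq0$ we have $BA\succeq_{10m+8}1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{swap}, $B=t_3^{-m}B\,t_e^m$ and $A=t_d^mA\,t_3^{-m}$. Since $t_d$ and $t_e$ commute, multiplying these and using \eqref{chains} gives
\begin{equation}\label{key}
BA\;=\;t_3^{-m}\;B\,(t_1t_2t_3)^{4m}A\;\,t_3^{-m}.
\end{equation}
The word $B\,(t_1t_2t_3)^{4m}A$ consists of $12m+8$ positive twists, of which more than $2m$ are copies of $t_3$. Keep $2m$ of these copies and erase the other $10m+8$ positive twists. What remains of \eqref{key} is $t_3^{-m}t_3^{2m}t_3^{-m}=1$, so Lemma~\ref{erase} applies.
\end{proof}

\subsection{Completing the proof for $g\geq 5$}\label{sec:complete} \

\begin{proof}[Proof of Theorem~\ref{mainthm} for $g\geq5$]
The word $(t_1t_2\cdots t_{2g+1})^{2g+2}$ has $L=(2g+1)(2g+2)$ letters and contains at least twelve copies of $t_1t_2\cdots t_{2g+1}$. In six consecutive copies, keep only the letters
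\[ t_4\ \big|\ t_3\ \big|\ t_1t_2t_3\ \big|\ t_1t_2t_3\ \big|\ t_1t_2t_3\ \big|\ t_1t_2t_3t_4 . \]
By \eqref{chains}, these fifteen letters multiply to $t_4t_3t_dt_et_4$. Do the same in the next six copies, and erase all other letters. Then erase $t_d$ from the first of the two resulting words and $t_e$ from the second. Lemma~\ref{erase} and Proposition~\ref{example} give
\[ t_{\delta_1}t_{\delta_2}\ \succeq_{L-30}\ (t_4t_3t_dt_et_4)^2\ \succeq_2\ BA\ \succeq_{10m+8}\ 1 . \]
Thus $t_{\delta_1}t_{\delta_2}$ has a positive factorization of length $L-20+10m$.
\end{proof}

\subsection{Genus three and four}\label{sec:low} \

Here only eight copies of $t_1t_2\cdots t_{2g+1}$ are guaranteed, so we first rearrange them by a standard braid manipulation.

\begin{proof}[Proof of Theorem~\ref{mainthm} for $g=3,4$]
Put $Q=t_1t_2t_3t_4$ and $R=Qt_5$. The braid relations give $t_{i+1}R=Rt_i$ for $1\leq i\leq4$, and so
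\[ R^4=RQ\,t_5R^2=RQR^2\,t_3=RQ^2\,t_5R\,t_3=RQ^2R\,t_4t_3 . \]
Erasing five letters from the last word leaves $(t_1t_2t_3)^4t_4^2t_3=t_dt_et_4^2t_3$. With $L$ as before, and since $2g+2\geq8$, Lemma~\ref{erase} gives
\[ t_{\delta_1}t_{\delta_2}\ \succeq_{L-40}\ R^8\ \succeq_{10}\ (t_dt_et_4^2t_3)^2\ \succeq_2\ t_et_4^2t_3\,t_dt_4^2t_3=(t_4t_3)^{-1}BA\,(t_4t_3). \]
By Proposition~\ref{example}, this conjugate of $BA$ has a positive factorization of length $10m+8$. The total length is again $L-20+10m$.
\end{proof}

\section{Applications to symplectic and contact topology}\label{sec:appl}

We recall how the unboundedness results of \cite{BV, DKP} for $4$-manifolds follow.

\begin{corollary}
Let $g\geq3$.
\begin{enumerate}
\item Closed symplectic $4$-manifolds carrying a relatively minimal genus $g$ Lefschetz pencil with two base points have unbounded Euler characteristic.
\item The contact $3$-manifold supported by the open book $(\Sigma_g^2,t_{\delta_1}t_{\delta_2})$ has Stein fillings of unbounded Euler characteristic.
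\end{enumerate}
\end{corollary}

\begin{proof}
A positive factorization of $t_{\delta_1}t_{\delta_2}$ of length $\ell$ determines a relatively minimal Lefschetz fibration over the sphere with $\ell$ critical points and two disjoint sections of square $-1$. Its total space has a symplectic form for which the sections are symplectic \cite[Section~10.2]{GS}. Blowing them down gives a pencil on a symplectic $4$-manifold with Euler characteristic $2-4g+\ell$.

The same factorization determines an allowable Lefschetz fibration over the disk with fiber $\Sigma_g^2$. Its total space has Euler characteristic $\ell-2g$, and is a Stein filling of the contact structure supported by the boundary open book \cite{LP, AO}. By Theorem~\ref{mainthm}, $\ell$ can be taken arbitrarily large.
\end{proof}

\section{Final remarks}\label{sec:final}

\noindent\textbf{A product of four twists.} The proof of Proposition~\ref{example} needs only that $A$ and $B$ are positive words obeying Lemma~\ref{swap}. Put $x=t_3t_d(c_4)$ and $y=t_3t_e(c_4)$. The words
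\[ t_4t_x=A\,(t_3t_d)^{-1}\qquad\text{and}\qquad t_4t_y=B\,(t_3t_e)^{-1} \]
obey the same identities, because $t_3$, $t_d$ and $t_e$ commute. Hence $t_4t_yt_4t_x$ has a positive factorization of length $10m+4$ for every $m\geq0$. All the curves involved lie in a neighborhood of $c_1\cup\dots\cup c_4$, so this holds in $\Gamma_2^1$. The example in \cite{DKP} has twelve twists. We do not know whether two or three twists can suffice.

\smallskip
\noindent\textbf{One boundary component.} Capping off $\delta_2$ gives arbitrarily long positive factorizations of the boundary twist $t_\delta\in\Gamma_g^1$ for $g\geq3$. One can also argue directly from the even chain relation $t_\delta=(t_1\cdots t_{2g})^{4g+2}$. Since $4g+2\geq12$, the inspection in Section~\ref{sec:complete} then covers every $g\geq3$, and Section~\ref{sec:low} is not needed.

\smallskip
\noindent\textbf{The range of $g$ and $n$.} By \cite[Theorem~A]{BMV}, the boundary multitwist in $\Gamma_g^n$ has arbitrarily long positive factorizations exactly when $n\leq2g-4$. In particular, the hypothesis $g\geq3$ of Theorem~\ref{mainthm} cannot be weakened. We have not reproved the cases $n\geq3$.

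\end{document}
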